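\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gr}{\mathrm{gr}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{setting}[equation]{Setting}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Viehweg hyperbolicity via Thom's isotopy lemma]{Viehweg hyperbolicity for Whitney equisingular families via Thom's isotopy lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's hyperbolicity theorem for Whitney equisingular families with Gorenstein rational singularities. It uses no Hodge modules, intersection complexes or characteristic varieties. The main point is that the iterated Kodaira-Spencer maps of a resolution of the family have no poles, even where the resolution fails to be simultaneous. We deduce this from Thom's isotopy lemma by means of a general double cover.
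\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

We work over \(\C\). Varieties are reduced, connected and quasi-projective, a family of projective varieties is a projective morphism, and stratifications are algebraic.

The purpose of this paper is to prove Viehweg hyperbolicity for equisingular families using only classical Hodge theory. Viehweg's conjecture asserts that a smooth family of canonically polarized varieties can have maximal variation only over a base of log general type. Viehweg-Zuo \cite{VZ01, VZ02} produced a big subsheaf of a tensor power of the logarithmic cotangent bundle of the base, and Campana-P\u aun \cite{CP19} showed that such a subsheaf settles the conjecture. Popa-Schnell \cite{PS17} then treated smooth families whose general fiber has a good minimal model.

Lefschetz pencils show that singular fibers cannot be allowed freely. Park \cite{Park22} found that they can be allowed under the following condition.

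\begin{defn}
\label{defn:Whitney}
A morphism \(f:U\to V\) to a smooth variety is \textit{Whitney equisingular} if \(U\) has a Whitney stratification all of whose strata are smooth over \(V\).
\end{defn}

\begin{thm}[Park \cite{Park22}]
\label{thm:main}
Let \(f:U\to V\) be a flat, Whitney equisingular family of projective varieties over a smooth quasi-projective variety. Assume that every fiber has Gorenstein rational singularities, that the general (equivalently, geometric generic) fiber has a good minimal model, and that the variation of \(f\) is maximal. Then \(V\) is of log general type.
\end{thm}

Such a family is not known to have a simultaneous resolution, so the theorem does not reduce to the smooth case. The only earlier proof we know is Park's. It runs the construction of Popa-Schnell with the intersection complex of \(U\), regarded as a Hodge module, and uses the Whitney conditions to bound its characteristic variety. In related work, Kov\'acs-Taji \cite{KT23} attach Higgs sheaves without poles to arbitrary flat families, and obtain a hyperbolicity statement under a different positivity hypothesis. Shentu \cite{Shentu25} uses variations of mixed Hodge structure to prove hyperbolicity for stable families that have a simple normal crossing model over the whole base.

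\subsubsection*{\textnormal{\textbf{What is new.}}}

We apply the original construction of Viehweg-Zuo to a resolution of \(U\). This gives a Higgs field with logarithmic poles along the boundary of \(V\), and also along a divisor \(S\subset V\) over which the resolution, or a cyclic cover of it, degenerates. The whole problem is to remove the poles along \(S\).

Theorem \ref{thm:no poles} does this for the Higgs sheaf twisted by an arbitrary line bundle \(L\) on \(U\). Suppose first that \(L\) is very ample, and take the double cover of \(U\) branched along a \textit{general} member of \(|L^{2}|\). By Thom's isotopy lemma, its open stratum has no monodromy around \(S\), so the Higgs field of its Hodge bundles has no pole there. The twisted Higgs sheaf is a subbundle of these Hodge bundles, so it has no pole either. An arbitrary \(L\) reduces to this case by adding a general hyperplane section to the boundary. In particular, we never need to control the singularities of the pluricanonical divisor used by Viehweg-Zuo.

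This argument replaces Saito's theory, the decomposition theorem, the microlocal study of intersection complexes, the \(V\)-filtration argument of \cite{PS17}, and the relative canonical model used in \cite{Park22}. In their place we quote Thom's lemma, the description of canonical extensions by logarithmic forms, Steenbrink's vanishing theorem, and inversion of adjunction. The two ends of the proof are those of the smooth case: it starts from Kawamata's positivity theorem with Viehweg's fiber product trick, and it ends with Zuo's negativity argument and the criterion of Campana-P\u aun. The combination of a general cyclic cover with a residue sequence is the method of Esnault-Viehweg \cite{EV92}. For smooth families, a construction without Hodge modules can be found in Deng \cite{Deng22}. We use no result of \cite{Park22}, but we follow that paper in stratifying fiber powers and in the choice of the line bundle \eqref{eqn:L}.

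\section{Background on logarithmic Higgs sheaves}
\label{sec:background}

In Section \ref{sec:Higgs} we recall the Higgs sheaves of Viehweg-Zuo \cite{VZ01, VZ02}. In Section \ref{sec:Hodge} we state two classical results on their cohomology.

\subsection{Log smooth families and their Higgs sheaves}
\label{sec:Higgs}

Let \(g:X\to Y\) be a projective surjective morphism of smooth varieties, and put \(d=\dim X-\dim Y\). Let \(T\subset Y\) be a reduced divisor, and let \(\Sigma\subset X\) be a simple normal crossing (snc) divisor containing \(g^{-1}(T)\). We allow \(\Sigma\) to have horizontal components.

\begin{defn}
We call \(g:(X,\Sigma)\to (Y,T)\) a \textit{log smooth family} if \(T\) is smooth and \(g^*\Omega_Y(\log T)\) is a subbundle of \(\Omega_X(\log\Sigma)\). The exterior powers of the quotient bundle are denoted by \(\Omega^p_{X/Y}(\log\Sigma)\).
\end{defn}

\begin{rmk}
\label{rmk:generic}
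Over \(Y\setminus T\), the condition says that \(X\) and all strata of \(\Sigma\) are smooth over the base. Over a neighborhood of the generic points of \(T\), it is automatic. Indeed, by generic smoothness we may assume that \(T\) is smooth and that every stratum of \(\Sigma\) lying over \(T\) is smooth over \(T\). Take local coordinates \(t,y_2,\dots,y_n\) with \(T=\{t=0\}\). At a point of such a stratum, \(g^*(dt/t)\) has a nonzero residue, while the \(g^*dy_i\) have no residue and are independent along the stratum. So the condition holds along \(g^{-1}(T)\), and by properness it holds over a neighborhood of \(T\).
\end{rmk}

For a log smooth family and a line bundle \(\L\) on \(X\), put
\[
G^{p,k}_\Sigma(\L):=R^kg_*\left(\Omega^p_{X/Y}(\log\Sigma)\otimes\L^{-1}\right).
\]
Dividing \(\Omega^p_X(\log\Sigma)\) by the image of \(g^*\Omega^2_Y(\log T)\otimes\Omega_X^{p-2}(\log\Sigma)\) gives the middle term of an exact sequence of vector bundles
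\begin{equation}
\label{eqn:Koszul}
0\to \Omega^{p-1}_{X/Y}(\log\Sigma)\otimes g^*\Omega_Y(\log T)\to \mathcal Q^p\to \Omega^p_{X/Y}(\log\Sigma)\to 0.
\end{equation}
After twisting by \(\L^{-1}\), its connecting homomorphisms define the \textit{Higgs field}
\[
\theta:G^{p,k}_\Sigma(\L)\to G^{p-1,k+1}_\Sigma(\L)\otimes\Omega_Y(\log T).
\]
We are interested in the iterates
\[
\theta^k:G^{d,0}_\Sigma(\L)\to G^{d-k,k}_\Sigma(\L)\otimes\Omega_Y(\log T)^{\otimes k}.
\]

\begin{rmk}
\label{rmk:functorial}
Consider \(\O\)-linear maps between the twisted logarithmic forms on the total spaces of two log smooth families over \((Y,T)\), one in each degree. If they commute with the wedge product by \(\Omega_Y(\log T)\), they induce a morphism of the twisted sequences \eqref{eqn:Koszul}. The resulting maps on the sheaves \(G^{p,k}\) therefore commute with \(\theta\). This applies to inclusions of sheaves of forms, to pullbacks, and to multiplication by a section of a line bundle.
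\end{rmk}

\subsection{Canonical extensions and Steenbrink vanishing}
\label{sec:Hodge}

For \(\L=\O_X\), the sheaves above are the Hodge bundles of the open fibers \(X_y\setminus\Sigma_y\).

\begin{thm}[Steenbrink, Steenbrink-Zucker]
\label{thm:canonical extension}
Let \(g:(X,\Sigma)\to(Y,T)\) be a log smooth family. Consider the graded-polarizable variation of mixed Hodge structure on \(Y\setminus T\) with fibers \(H^i(X_y\setminus\Sigma_y,\C)\). Let \((\V,\nabla)\) be its Deligne extension to \(Y\), with the eigenvalues of the residues in \([0,1)\). Then:
\begin{enumerate}
\item The filtrations \(F\) and \(W\) extend to \(\V\), and all \(\gr^p_F\gr^W_w\V\) are locally free.
\item There are isomorphisms \(\gr_F^p\V\cong G_\Sigma^{p,i-p}(\O_X)\), under which \(\gr_F\nabla=\theta\).
\end{enumerate}
\end{thm}

See \cite{Steenbrink76, Steenbrink77} and \cite[Section 5]{SZ85}. Part (1) is contained in the admissibility of geometric variations. For (2) with non-reduced fibers and a base of any dimension, see \cite[Sections 6 and 7]{IKN05}.

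The second result is the Serre dual of \cite[Theorem 2(a)]{Steenbrink85}.

\begin{thm}[Steenbrink]
\label{thm:vanishing}
Let \(P\) be an irreducible projective variety of dimension \(d\), with an ample line bundle \(M\) and a smooth dense open subset \(P^\circ\). Let \(\mu:X\to P\) be a resolution which is an isomorphism over \(P^\circ\), such that \(\Sigma=\mu^{-1}(P\setminus P^\circ)\) is an snc divisor. Then
\[
H^k\left(X,\Omega_X^p(\log\Sigma)\otimes\mu^*M^{-1}\right)=0\quad\text{for } p+k<d.
\]
\end{thm}

\section{Higgs fields and Whitney equisingular morphisms}
\label{sec:Whitney}

This section contains the new part of the proof. We first check that equisingularity survives a general hyperplane section, and then use this to remove the poles of the Higgs field. No assumption on the singularities of the fibers is needed here.

\subsection{General hyperplane sections}
\label{sec:hyperplane}

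We need two standard facts about Whitney stratifications. First, products and transversal intersections of Whitney stratified subsets of manifolds are Whitney stratified, by the products and the intersections of their strata \cite[Chapter I, Section 1]{GWPL76}. Second, we have Thom's first isotopy lemma \cite[Chapter II, Theorem 5.2]{GWPL76}, in the following form.

\begin{thm}[Thom]
\label{thm:Thom}
A proper Whitney equisingular morphism \(U\to V\) is topologically locally trivial over \(V\), by homeomorphisms preserving the strata. In particular, each stratum is a topological fiber bundle over \(V\).
\end{thm}

We work in the following situation until the end of Section \ref{sec:Whitney}.

\begin{setting}
\label{setting}
Let \(f:U\to V\) be a projective Whitney equisingular morphism with \(U\) irreducible, and put \(d=\dim U-\dim V\). Fix a stratification \(\{U_\alpha\}\) as in Definition \ref{defn:Whitney}, with dense open stratum \(U^\circ\). Let \(S\subset V\) be a prime divisor. Let \(\mu:X\to U\) be a projective resolution which is an isomorphism over \(U^\circ\setminus f^{-1}(S)\), such that the complement \(\Sigma\) of this open set in \(X\) is an snc divisor. Put \(g=f\circ\mu\).

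To \textit{shrink} \(V\) means to replace it by a Zariski neighborhood of the generic point of \(S\). By Remark \ref{rmk:generic}, we may and do shrink \(V\) so that \(g:(X,\Sigma)\to(V,S)\) is a log smooth family. For a line bundle \(L\) on \(U\), we write \(G^{p,k}_\Sigma(L)\) for \(G^{p,k}_\Sigma(\mu^*L)\).
\end{setting}

\begin{lem}
\label{lem:Bertini}
Let \(B\) be a general member of a very ample linear system on \(U\), and put \(B_X=\mu^*B\). Then \(B_X\) is smooth and \(\Sigma+B_X\) is snc. After shrinking \(V\), the sets \(U_\alpha\cap B\) and \(U_\alpha\setminus B\) form a Whitney stratification of \(U\) whose strata are smooth over \(V\).
\end{lem}

\begin{proof}
The first assertion is Bertini's theorem. Embed \(U\) in \(\P^N\times V\) by the linear system and \(f\), so that \(B\) is cut out by \(\Lambda\times V\) for a general hyperplane \(\Lambda\). By Bertini again, \(\Lambda\times V\) is transversal to the manifolds \(U_\alpha\) and \(U_\alpha\cap f^{-1}(S)\). Hence the refined stratification is Whitney. By generic smoothness, \(U_\alpha\cap B\to V\) has smooth fibers of the expected dimension over general points of \(V\), and also over general points of \(S\). Its critical values thus form a constructible set whose closure does not contain \(S\). We remove these closures from \(V\).
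\end{proof}

The lemma gives two new instances of Setting \ref{setting}. One is \(U\) itself, with open stratum \(U^\circ\setminus B\) and resolution \((X,\Sigma+B_X)\). The other, when \(d\geq1\), is the variety \(B\), which is irreducible by Bertini, with open stratum \(U^\circ\cap B\) and resolution \((B_X,\Sigma|_{B_X})\). Its relative dimension is \(d-1\). When \(d=0\), the divisor \(B\) is empty after shrinking.

\subsection{Removing the poles}
\label{sec:poles}

We begin with very ample line bundles.

\begin{prop}
\label{prop:ample}
In Setting \ref{setting}, let \(M\) be a very ample line bundle on \(U\). After shrinking \(V\), the following hold.
\begin{enumerate}
\item If \(p+k<d\), then \(G^{p,k}_\Sigma(M)=0\).
\item If \(p+k=d\), then \(G^{p,k}_\Sigma(M)\) is locally free, and \(\theta\) has no pole along \(S\):
\[
\theta\left(G^{p,k}_\Sigma(M)\right)\subset G^{p-1,k+1}_\Sigma(M)\otimes\Omega_V.
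\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose \(B\in|M^{2}|\) as in Lemma \ref{lem:Bertini}, and put
\[
E^{p,k}:=G^{p,k}_{\Sigma+B_X}(M).
\]
We claim that the \(E^{p,k}\) are locally free and that their Higgs field has no pole along \(S\).

Let \(\pi:X'\to X\) be the double cover defined by \(B_X\in|\mu^*M^2|\), and let \(\Sigma'\) be the reduced preimage of \(\Sigma+B_X\). Then \(X'\) is smooth, \(\Sigma'\) is snc, and
\[
\Omega_{X'}(\log\Sigma')=\pi^*\Omega_X(\log(\Sigma+B_X)),\qquad \pi_*\O_{X'}=\O_X\oplus\mu^*M^{-1}.
\]
So \((X',\Sigma')\to(V,S)\) is a log smooth family, and \(E^{p,k}\) is a direct summand of \(G^{p,k}_{\Sigma'}(\O_{X'})\), compatibly with \(\theta\). By Theorem \ref{thm:canonical extension}, it is locally free.

Since \(M\) and \(B\) are defined on \(U\), they also define an \'etale double cover \(U'\to U^\circ\setminus B\), and \(X'\setminus\Sigma'\) is the part of \(U'\) lying over \(V\setminus S\). By Lemma \ref{lem:Bertini} and Theorem \ref{thm:Thom}, the stratum \(U^\circ\setminus B\) is a topological fiber bundle over \textit{all} of \(V\). The same is then true of its covering space \(U'\). Hence the local systems with fibers \(H^i(X'_y\setminus\Sigma'_y,\C)\) have trivial monodromy around \(S\). The connection on their Deligne extensions therefore has zero residue, and so does \(\theta=\gr_F\nabla\). This proves the claim.

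We now argue by induction on \(d\). Consider the residue sequence
\[
0\to\Omega^p_{X/V}(\log\Sigma)\to\Omega^p_{X/V}(\log(\Sigma+B_X))\to\Omega^{p-1}_{B_X/V}(\log\Sigma|_{B_X})\to0.
\]
Twisting by \(\mu^*M^{-1}\) and pushing forward, we obtain an exact sequence
\begin{equation}
\label{eqn:residue}
G_B^{p-1,k-1}\to G^{p,k}_\Sigma(M)\to E^{p,k}\to G_B^{p-1,k},
\end{equation}
where \(G_B\) denotes the sheaves attached to \((B_X,\Sigma|_{B_X})\) and \(M|_B\). Let \(p+k\leq d\). If \(d=0\), both outer terms vanish, as \(B\) is empty. If \(d\geq1\), then by induction the left term vanishes and the right term is locally free, possibly zero. In either case \(G^{p,k}_\Sigma(M)\) injects into \(E^{p,k}\) with torsion-free cokernel. After shrinking \(V\), it is a subbundle of \(E^{p,k}\).

If \(p+k<d\), this bundle has rank zero, by Theorem \ref{thm:vanishing} applied to the components of a general fiber of \(f\). This gives (1). If \(p+k=d\), the inclusions \(G^{p,k}_\Sigma(M)\subset E^{p,k}\) commute with \(\theta\) and remain injective after restriction to \(S\). The residue of \(\theta\) along \(S\) vanishes on \(E^{p,k}\), so it vanishes on \(G^{p,k}_\Sigma(M)\). This gives (2).
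\end{proof}

The case of an arbitrary line bundle follows at once.

\begin{thm}
\label{thm:no poles}
In Setting \ref{setting}, let \(L\) be any line bundle on \(U\). After shrinking \(V\), each iterate \(\theta^k\) factors as
\[
G^{d,0}_\Sigma(L)\to G^{d-k,k}_\Sigma(L)\otimes\Omega_V^{\otimes k}\to G^{d-k,k}_\Sigma(L)\otimes\Omega_V(\log S)^{\otimes k},
\]
where the second map is the natural one.
\end{thm}

\begin{proof}
Choose a general very ample divisor \(H\) on \(U\) such that \(M:=L(H)\) is very ample, and put \(H_X=\mu^*H\). By Remark \ref{rmk:functorial}, the inclusions
\[
\Omega_X^p(\log(\Sigma+H_X))(-H_X)\subset\Omega_X^p(\log\Sigma)
\]
induce maps
\[
\iota^{p,k}:G^{p,k}_{\Sigma+H_X}(M)\to G^{p,k}_\Sigma(L)
\]
which commute with \(\theta\). The inclusion is an equality for forms of top degree, hence also for relative \(d\)-forms. So \(\iota^{d,0}\) is an isomorphism, and on \(G^{d,0}_\Sigma(L)\) we have
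\[
\theta^k=(\iota^{d-k,k}\otimes\mathrm{id})\circ\theta^k\circ(\iota^{d,0})^{-1}.
\]
The middle map has no pole along \(S\), by Proposition \ref{prop:ample} applied to \((X,\Sigma+H_X)\).
\end{proof}

\section{From Higgs sheaves to Viehweg-Zuo sheaves}
\label{sec:VZ}

We recall how a bound on the poles of the iterated Higgs field leads to hyperbolicity. The final step is the following criterion.

\begin{thm}[{Campana-P\u aun \cite[Theorem 7.11]{CP19}}]
\label{thm:CP}
Let \(D\) be an snc divisor on a smooth projective variety \(Y\). If \(\Omega_Y(\log D)^{\otimes m}\) contains a big line bundle for some \(m>0\), then \(\omega_Y(D)\) is big.
\end{thm}

Such a line bundle is called a Viehweg-Zuo sheaf. The argument producing it is due to Zuo \cite{Zuo00} and Viehweg-Zuo \cite{VZ02}. We include it because our variation is mixed, and is controlled only in codimension one.

\begin{prop}
\label{prop:VZ}
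Let \(Y\) be a smooth projective variety of positive dimension, \(D\) an snc divisor, and \(A\) an ample line bundle. Let \(Y^\circ\subset Y\) be an open subset whose complement has codimension at least \(2\). Let \((Z,\Pi)\to(Y^\circ,T)\) be a log smooth family of relative dimension \(d\) with \(T\supset D\cap Y^\circ\), and put \(E^{p,k}=G^{p,k}_\Pi(\O_Z)\). Suppose there is a nonzero map \(\sigma:A|_{Y^\circ}\to E^{d,0}\) such that, for every \(k\), the map \(\theta^k\circ\sigma\) takes values in
\[
E^{d-k,k}\otimes\Omega_{Y^\circ}(\log D)^{\otimes k}.
\]
Then \(\omega_Y(D)\) is big.
\end{prop}

\begin{proof}
Let \(m\leq d\) be the largest integer with \(\theta^m\circ\sigma\neq0\). Let \(N\) be the image of the induced map
\[
\left(A\otimes T_{Y}(-\log D)^{\otimes m}\right)|_{Y^\circ}\to E^{d-m,m},
\]
and let \(\nu>0\) be its rank. Then \(\theta(N)=0\). We regard \(\det N=(\bigwedge^\nu N)^{**}\) as a line bundle on \(Y\). Take the \(\nu\)-th tensor power of the surjection onto \(N\), and compose it with \(N^{\otimes\nu}\to\det N\). This gives a nonzero map
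\begin{equation}
\label{eqn:VZ sheaf}
A^{\nu}\otimes(\det N)^{-1}\to\Omega_Y(\log D)^{\otimes m\nu}
\end{equation}
on \(Y^\circ\), which extends to \(Y\). It suffices to show that \((\det N)^{-1}\) is pseudo-effective. Indeed, the source of \eqref{eqn:VZ sheaf} is then big, which forces \(m>0\), and Theorem \ref{thm:CP} applies.

The weight filtration induces a filtration of \(N\), and \(\det N\) is the product of the determinants of the graded pieces. By Theorem \ref{thm:canonical extension}, we may therefore assume that \(N\) lies in the kernel of \(\theta\) on an extended Hodge bundle of a \textit{pure} polarized variation.

Let \(u\) be a local generator of \(\det N\), and let \(\|u\|\) be its Hodge norm. By Griffiths' curvature formula \cite[Section 7]{Schmid73}, the Hodge metric has seminegative curvature on subbundles contained in \(\ker\theta\). Thus \(\log\|u\|\) is plurisubharmonic on \(Y^\circ\setminus T\). Since the eigenvalues of the residues are nonnegative, the norm estimates \cite{Schmid73, CKS86} give
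\[
\|u\|\leq C\,\bigl|\log|t|\bigr|^{a}
\]
locally near \(T=\{t=0\}\), for some constants \(C\) and \(a\). The maximum principle, applied to \(\log\|u\|+\epsilon\log|t|\) as \(\epsilon\to0^+\), shows that \(\log\|u\|\) is locally bounded above near \(T\). Hence it extends plurisubharmonically across \(T\), and then across \(Y\setminus Y^\circ\), which has codimension at least \(2\). These functions are the local weights of a semipositive singular metric on \((\det N)^{-1}\), as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Maximal variation and the good minimal model are used only through the following statement. It is obtained from Kawamata's theorem \cite[Theorem 1.1]{Kawamata85} by semistable reduction and Viehweg's fiber product trick. Its hypotheses concern only the generic fiber.

\begin{thm}[{\cite[Section 4.2]{PS17}}]
\label{thm:section}
Let \(X_1\to Y\) be a surjective morphism of smooth projective varieties with connected fibers. Assume that it has maximal variation and that its geometric generic fiber has a good minimal model. Let \(A'\) be an ample line bundle on \(Y\). Then there are positive integers \(r\) and \(q\) with the following property. If \(g:X\to Y\) is a smooth projective model of the main component of the \(r\)-th fiber power of \(X_1\) over \(Y\), then
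\[
\left(\omega_{X/Y}\otimes g^*A'^{-1}\right)^{q}
\]
has a nonzero section over an open set \(Y^\circ\subset Y\) whose complement has codimension at least \(2\).
\end{thm}

We also use two standard facts about singularities.
\begin{enumerate}
\item[(a)] The total space of a flat family over a smooth base has Gorenstein rational singularities if the fibers do \cite{Elkik78}. It then has canonical singularities \cite[Corollary 5.24]{KM98}.
\item[(b)] If \(U\) has Gorenstein canonical singularities and \(F\subset U\) is a normal Cartier divisor with canonical singularities, then \((U,F)\) is log canonical. This is a case of inversion of adjunction \cite[Theorem 5.50]{KM98}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that \(\dim V>0\). Let \(Y\) be a smooth projective compactification of \(V\) with snc boundary \(D\). Choose an ample line bundle \(A\) such that \(A':=A(D)\) is also ample. We verify the hypothesis of Proposition \ref{prop:VZ}.

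\smallskip
\textit{Step 1. Passing to a fiber power.}
Apply Theorem \ref{thm:section} to a smooth projective model of \(U\) over \(Y\), and let \(r\) and \(q\) be the resulting integers. The \(r\)-th fiber power of \(f\) is flat and projective. Its fibers are products of fibers of \(f\), so they are irreducible with Gorenstein rational singularities. In particular, its total space is irreducible and normal.

The fiber power is also Whitney equisingular. To see this, embed \(U\) in \(\P^N\times V\). The strata of the product \(U^r\subset(\P^N)^r\times V^r\) are smooth over \(V^r\), so they are transversal to the preimage of the diagonal \(V\subset V^r\). Their intersections with it form a Whitney stratification, and they are smooth over \(V\).

We replace \(U\) by this fiber power. Let \(d\) be its relative dimension, \(U^\circ\) its open stratum, and \(\overline U\to Y\) a projective compactification of \(f\).

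\smallskip
\textit{Step 2. Choosing models.}
Take a projective resolution \(\mu:X\to\overline U\) which is an isomorphism over \(U^\circ\), such that \(X\setminus U^\circ\) is an snc divisor. Let \(g:X\to Y\) be the induced map, and let \(s\) be the section given by Theorem \ref{thm:section}. In a rational trivialization of \(\omega_{X/Y}\otimes g^*A'^{-1}\), the section \(s\) is a rational function. Let \(\phi:Z\to X\) be a smooth projective model of a field obtained by adjoining a \(q\)-th root of this function, chosen so that \(\phi^{-1}(X\setminus U^\circ)\) is snc.

Choose a reduced divisor \(T=D+S\) on \(Y\) such that \(X\), \(Z\) and all strata of these two snc divisors are smooth over \(Y\setminus T\). We blow up \(X\) and then \(Z\), with centers lying over \(T\), so that \(\phi\) is still a morphism and
\[
\Sigma:=\mu^{-1}(\overline U\setminus U^\circ)\cup g^{-1}(T),\qquad \Pi:=\phi^{-1}(\Sigma)
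\]
are snc divisors. The section \(s\) persists, by the birational invariance of pluricanonical forms. By Remark \ref{rmk:generic}, after removing from \(Y^\circ\) a further closed subset of codimension at least \(2\), both \((X,\Sigma)\) and \((Z,\Pi)\) are log smooth families over \((Y^\circ,T)\). From now on everything is restricted over \(Y^\circ\). In particular, \(S\) is smooth and disjoint from \(D\).

\smallskip
\textit{Step 3. Constructing \(\sigma\).}
By (a), over \(V\) we have \(K_X=\mu^*K_U+R\), where \(R\) is an effective exceptional divisor with integer coefficients. Denote its closure in \(X\) also by \(R\), and put
\begin{equation}
\label{eqn:L}
\L:=\omega_{X/Y}(-R)\otimes g^*A'^{-1}.
\end{equation}
Over \(V\), this is the pullback of the line bundle \(L:=\omega_{U/V}\otimes f^*A'^{-1}\) on \(U\).

Since \(\mu_*\O_X(qR)=\O_U\) over \(V\), the section \(s\) vanishes along \(qR\), so it is a section of \(\L^q\). Its \(q\)-th root \(\tau\) is a rational section of \(\phi^*\L\), which is regular because \(\tau^q\) is. By Remark \ref{rmk:functorial}, the maps \(\alpha\mapsto\tau\cdot\phi^*\alpha\) on twisted logarithmic forms induce maps
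\[
\rho^{p,k}:G^{p,k}_\Sigma(\L)\to E^{p,k}:=G^{p,k}_\Pi(\O_Z)
\]
which commute with \(\theta\). The map \(\rho^{d,0}\) is injective, since \(\tau\neq0\) and \(\phi\) is generically \'etale.

Next, we have \(\Omega^d_{X/Y}(\log\Sigma)=\omega_{X/Y}(\Sigma-g^*D-g^*S)\), and so
\[
\Omega^d_{X/Y}(\log\Sigma)\otimes\L^{-1}=g^*A\otimes\O_X(R+\Sigma-g^*S).
\]
The divisor \(R+\Sigma-g^*S\) is effective. Indeed, \(f^*S\) has canonical singularities by (a), so \((U,f^*S)\) is log canonical by (b). The coefficients of \(R-g^*S\) are discrepancies of this pair, so they are at least \(-1\). They can be negative only along \(g^{-1}(S)\), which is contained in \(\Sigma\). We thus obtain a nonzero map \(e:A\to G^{d,0}_\Sigma(\L)\), and we set
\[
\sigma:=\rho^{d,0}\circ e:A\to E^{d,0}.
\]
This map is nonzero as well.

\smallskip
\textit{Step 4. Bounding the poles.}
For every \(k\), we have
\[
\theta^k\circ\sigma=(\rho^{d-k,k}\otimes\mathrm{id})\circ\theta^k\circ e.
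\]
Near the generic point of each component of \(S\), we are in Setting \ref{setting} and \(\L=\mu^*L\). By Theorem \ref{thm:no poles}, the map \(\theta^k\circ\sigma\) has no pole along that component. Since \(E^{d-k,k}\) is locally free, it follows that \(\theta^k\circ\sigma\) takes values in \(E^{d-k,k}\otimes\Omega_{Y^\circ}(\log D)^{\otimes k}\) on all of \(Y^\circ\). By Proposition \ref{prop:VZ}, \(\omega_Y(D)\) is big, that is, \(V\) is of log general type.
\end{proof}

\end{document}
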